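\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\col}{\mathsf{C}}
\newcommand{\row}{\mathsf{R}}

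\begin{document}

\title[Universality for 321-avoiding permutations]{Universality of Kazhdan--Lusztig polynomials for 321-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_N=[N+1,\dots,2N,1,\dots,N]$, the fully commutative permutation whose heap is a square. We show that the leading coefficients $\mu(z,\rho_N)$ determine all Kazhdan--Lusztig polynomials of type $A$. For any $x\le w$ in $S_n$, the coefficient of $q^k$ in $P_{x,w}(q)/(1-q)^n$ equals $\mu(z,\rho_N)$ for an explicit permutation $z$, with $N$ polynomial in $n$ and $k$. The even intersection Betti numbers of all Schubert varieties of type $A$, and of their generic torus quotients, also have this form. Thus one cannot remove hexagon avoidance from the formulas of Billey--Warrington and Jones without computing every Kazhdan--Lusztig polynomial of type $A$. We deduce a dichotomy: computing $P_{x,w}$ for $w$ avoiding a fixed pattern $p$ takes polynomial time if $p$ is contained in $3412$, and is $\#\mathsf{P}$-hard for every other $p$.
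\end{abstract}

\keywords{Kazhdan--Lusztig polynomial, leading coefficient, pattern avoidance, 321-hexagon, fully commutative, weight variety.}
\maketitle

\section{Introduction}\label{s:intro}

The polynomials $P_{x,w}(q)$ of Kazhdan and Lusztig \cite{KL79} record the local intersection cohomology of Schubert varieties \cite{KL80} and the composition factors of Verma modules \cite{BB,BK}. Their coefficients are therefore nonnegative, and it is an old problem to find sets that they count.

For symmetric groups, progress has come one pattern class at a time. Lascoux \cite{Las}, extending \cite{LS}, gave a rule for all $w$ avoiding $[3412]$. Using the masks of Deodhar \cite{D}, Billey and Warrington \cite{BW} treated the $[321]$-avoiding hexagon-avoiding permutations, and Jones \cite{J1} extended their formula to the maximally-clustered hexagon-avoiding ones. The natural next step is to allow hexagons. The simplest test case is
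\[ \rho_N=[N+1,\dots,2N,1,\dots,N]\in S_{2N}. \]
It avoids $[321]$, it has a single descent, and it has only one reduced expression up to commutations.

In this paper we show that this test case already contains the whole problem, even if one asks only for the leading coefficients $\mu(z,\rho_N)$. Let $n\ge3$ and $N=3n^{10}$. For all $x\le w$ in $S_n$ we construct explicit permutations $z_0,\dots,z_h\in S_{2N}$, where $h=\lfloor n(n-1)/4\rfloor\ge\deg P_{x,w}$, such that
\begin{equation}\label{e:headline}
 P_{x,w}(q)\equiv(1-q)^n\sum_{k=0}^{h}\mu(z_k,\rho_N)\,q^k \pmod{q^{h+1}}.
\end{equation}
So the edge weights at one fully commutative vertex of the $W$-graph of $S_{2N}$ encode every Kazhdan--Lusztig polynomial of $S_n$. We use this to determine the complexity of computing $P_{x,w}$ on each class defined by one forbidden pattern: outside Lascoux's class and its subclasses, the problem is always $\#\mathsf P$-hard.

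The closest earlier results are the following. We have $\mu(x,w)\le1$ when $w$ is $[321]$-avoiding and hexagon-avoiding \cite{J2}, and also when the lower element $x$ avoids $[321]$ \cite{G}. McLarnan and Warrington \cite{MW} found the first examples with $\mu(x,w)>1$, and in some of them $w$ avoids $[321]$. Goertzen, Lacabanne, Tubbenhauer and Vaz \cite{GLTV1,GLTV2} recently proved that $\mu$ grows at least exponentially, using permutations whose Robinson--Schensted shapes have three rows. To our knowledge it was not known whether $\mu(x,w)$ is bounded for $[321]$-avoiding $w$, which is the two-row case. There are also two earlier universality theorems. Polo \cite{P} realized every polynomial in $1+q\Z_{\ge0}[q]$ as some $P_{x,w}$, and Lanini and McNamara \cite{LM} showed that any pair $x\le w$ can be replaced by a pair in a single right cell with the same polynomial.

The rest of Section~\ref{s:intro} collects the background. Section~\ref{s:main} states the main theorem, which identifies certain $\mu(z,\rho_N)$ with Betti numbers of torus quotients, and derives \eqref{e:headline} from it. The main theorem is proved in Section~\ref{s:proof}. Section~\ref{s:patterns} contains the dichotomy for pattern classes.

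\subsection{Background}

We write $[n]=\{1,\dots,n\}$ and give permutations in 1-line notation, $w=[w(1),\dots,w(n)]$. Length is denoted by $l$, Bruhat order by $\le$, and the longest element by $w_0$. We say $w$ \emph{contains} the pattern $p$ if some subsequence of $w$ is in the same relative order as $p$, and that $w$ \emph{avoids} $p$ otherwise. The fully commutative permutations are those avoiding $[321]$. They are all maximally clustered, which means that they avoid $[3421]$, $[4312]$ and $[4321]$. A maximally-clustered permutation is hexagon-avoiding exactly when it avoids $[46718235]$, $[46781235]$, $[56718234]$ and $\rho_4=[56781234]$; see \cite{J1}.

For $x<w$, the \emph{leading coefficient} $\mu(x,w)$ is the coefficient of $q^{(l(w)-l(x)-1)/2}$ in $P_{x,w}(q)$. By \cite[Corollary 3.2]{KL79} and invariance under inversion,
\begin{equation}\label{e:dual}
 \mu(x,w)=\mu(ww_0,xw_0).
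\end{equation}
For a vector $\theta\in\Q^n$ and $A\subset[n]$ we put $\theta(A)=\sum_{j\in A}\theta_j$ and $|\theta|=\theta([n])$.

\subsection{Schubert varieties}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. Let $\C^A$ be the span of the $e_j$ with $j\in A$, and put $E_j=\C^{[j]}$. Let $\Fl_n$ be the variety of complete flags $F=(0=F_0\subset\dots\subset F_n=\C^n)$, and let $T=(\C^*)^n$ be the diagonal torus. With $\rk_w(i,j)=\#\{p\le i: w(p)\le j\}$, the Schubert variety of $w$ is
\[ X_w=\{F\in\Fl_n:\dim(F_i\cap E_j)\ge\rk_w(i,j)\text{ for all }i,j\}. \]
It has dimension $l(w)$, and equalities define its open cell $X_w^\circ$.

Write $x[i]=\{x(1),\dots,x(i)\}$, and let $E^x$ be the flag with $E^x_i=\C^{x[i]}$. It has an affine neighborhood $U_x$, consisting of the flags for which each projection $F_i\to\C^{x[i]}$ is bijective. Let $\Omega_x$ be the orbit of $E^x$ under the lower triangular group. By \cite[Lemma A.4]{KL79}, $X_w\cap U_x\cong\C^{l(x)}\times(X_w\cap\Omega_x)$. In particular, for $x\le w$ the variety $X_w\cap\Omega_x$ is irreducible of dimension $l(w)-l(x)$.

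For an irreducible variety $X$, let $\IC_X$ be the rational intersection complex, normalized to be the constant sheaf in degree $0$ on the smooth locus. Put $\IH^i(X)=H^i(X,\IC_X)$.

\begin{theorem}[\cite{KL80}]\label{t:kl}
The stalks of $\IC_{X_w}$ have no odd cohomology, and for $F\in X_x^\circ$ we have $P_{x,w}(q)=\sum_k\dim H^{2k}(\IC_{X_w})_F\,q^k$. Hence $P_{x,w}$ also computes the stalk of $\IC_{X_w\cap\Omega_x}$ at $E^x$.
\end{theorem}

We use the following standard properties; see \cite{BBD,dCM}.
\begin{enumerate}
\item[(I1)] $\IC$ is preserved by smooth pullback and by finite birational pushforward. If $\dim X>0$, its stalks vanish in degrees $\ge\dim X$. If $X$ is projective, $\IH^*(X)$ satisfies Poincar\'e duality.
\item[(I2)] Deleting a closed subset of codimension at least $c$ does not change $\IH^i$ for $i<c-1$.
\item[(I3)] If $\C^*$ contracts an affine variety $X$ to a point, then $\IH^*(X)$ is the stalk of $\IC_X$ there.
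\item[(I4)] (Decomposition theorem.) If $\pi:Y\to X$ is projective and birational, then $R\pi_*\IC_Y\cong\IC_X\oplus\mathcal K$. Here $\mathcal K$ is a direct sum of shifted intersection complexes of local systems on subvarieties, and $\mathcal K[\dim X]$ is Verdier self-dual.
\end{enumerate}

\subsection{Weight varieties}\label{ss:weight}

We need geometric invariant theory \cite{MFK} only for tori. Let $T$ act diagonally on vector spaces $W$ and $\mathbb A$, let $V\subset\PP(W)\times\mathbb A$ be a closed invariant subvariety, and let $\vartheta\in\Q^n$. A point of $V$ is \emph{semistable} if $\vartheta$ is a convex combination of the weights of its nonzero $W$-coordinates, plus a nonnegative combination of the weights of its nonzero $\mathbb A$-coordinates. The semistable locus $V^{\sst}$ is open, and its quotient is projective over $\operatorname{Spec}\C[\mathbb A]^T$. If $T$ acts on $V^\sst$ through a quotient torus with trivial stabilizers, then the quotient map is a principal bundle for that torus.

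Fix positive integers $a=(a_1,\dots,a_n)$ and embed $\Fl_n$ in $\PP(W)$, where $W=\bigotimes_i(\Lambda^i\C^n)^{\otimes a_i}$. Let $\Delta_F$ be the convex hull of the weights of the nonzero coordinates of $F$, and put
\[ \lambda_F(A)=\sum_{i=1}^n a_i\dim(F_i\cap\C^A). \]
The following is a form of the usual description of matroid polytopes.

\begin{lemma}\label{l:greedy}
Let $P,Q\subset[n]$. A vector $\vartheta$ lies in the sum of $\Delta_F$ and the cone generated by $\{e_j:j\in P\}\cup\{-e_j:j\in Q\}$ if and only if
\begin{align*}
\lambda_F(A)&\le\vartheta(A) &&\text{for all $A$ disjoint from $Q$, and}\\
\lambda_F([n]\setminus B)&\le\lambda_F([n])-\vartheta(B) &&\text{for all $B$ disjoint from $P$.}
\end{align*}
\end{lemma}
\begin{proof}
Put $m(\xi)=\min_{\Delta_F}\langle\xi,\cdot\rangle$. By convex separation, membership means that $m(\xi)\le\langle\xi,\vartheta\rangle$ for every real vector $\xi$ that is nonnegative on $P$ and nonpositive on $Q$. Given such a $\xi$, order $[n]$ so that $\xi$ is weakly increasing. If $I$ indexes a nonzero Pl\"ucker coordinate of $F_i$, then $|I\cap A|\ge\dim(F_i\cap\C^A)$ for all $A$. The lexicographically first such $I$ gives equality for all final segments $A$ at once.

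Now $\xi$ is a nonnegative combination of indicator vectors $\mathbf 1_A$ of final segments disjoint from $Q$, and vectors $-\mathbf 1_B$ for initial segments $B$ disjoint from $P$. We have just seen that all of these are minimized at a common point of $\Delta_F$. So it suffices to test vectors of these two kinds. For them, $m(\mathbf 1_A)=\lambda_F(A)$ and $m(-\mathbf 1_B)=\lambda_F([n]\setminus B)-\lambda_F([n])$.
\end{proof}

\begin{definition}\label{d:weight}
A \emph{generic weight} is a pair $(a,\theta)\in\Z_{>0}^n\times\Z^n$ such that $|\theta|=\sum_i ia_i$, and $\lambda_F(A)\ne\theta(A)$ for every flag $F$ and every nonempty proper subset $A\subset[n]$. We put
\[ X_w^\sst=\{F\in X_w:\lambda_F(A)\le\theta(A)\text{ for all }A\},\qquad Z=X_w^\sst/T. \]
Following \cite{Kn}, we call $Z$ a \emph{weight variety} of $X_w$.
\end{definition}

By Lemma~\ref{l:greedy} with $P=Q=\emptyset$, the set $X_w^\sst$ is the semistable locus for $\theta$. If a nonscalar $t\in T$ fixes $F$, and $\C^A$ is one of its eigenspaces, then
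\begin{equation}\label{e:split}
 \lambda_F(A)+\lambda_F([n]\setminus A)=|\theta|.
\end{equation}
Genericity rules this out on $X_w^\sst$, so $T/\C^*$ acts freely there. Thus $Z$, when nonempty, is an irreducible projective variety of dimension $l(w)-n+1$.

\section{Main Result}\label{s:main}

To a weight variety and a cohomological degree we attach a permutation. It consists of two long increasing sequences and $2n$ further entries, $n$ of which record $w$.

\begin{definition}\label{d:z}
Let $w\in S_n$ with $n\ge2$. Let $(a,\theta)$ be a generic weight whose weight variety $Z$ is nonempty, and let $0\le k\le\dim Z$. Assume that all $a_i$ and $\theta_j$ are divisible by $L=3n^2$. This can be arranged by multiplying $(a,\theta)$ by $L$, which does not change $Z$. Put
\[ b=\theta+(2k-\dim Z)\,e_1, \]
choose any integer $N\ge|b|$, and put $a_0=N-a_1-\dots-a_n$.

Cut $[N]$, from left to right, into intervals $\col_n,\dots,\col_1,\col_0$ of sizes $a_n,\dots,a_1,a_0$. Cut $\{1,\dots,|b|\}$, from left to right, into intervals $\row_1,\dots,\row_n$ of sizes $b_1,\dots,b_n$. For $s,t\in[N]$ define
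\begin{align*}
z(t)&=\begin{cases} j&\text{if }t=\min\row_j,\\ N+t&\text{if }t>|b|,\\ N+t-1&\text{otherwise,}\end{cases}\\
z(N+s)&=\begin{cases} N+\max\row_{w(i)}&\text{if $s=\max\col_i$ with $i\ge1$,}\\ s+i&\text{for all other }s\in\col_i,\ 0\le i\le n.\end{cases}
\end{align*}
\end{definition}

The sizes make sense. For $F\in X_w^\sst$ we have $\theta_j\ge\lambda_F(\{j\})\ge a_n\ge L$, while $|2k-\dim Z|\le\binom n2<L$. Hence $b_j>0$ and $|b|>|\theta|-L\ge a_1+\dots+a_n$. That $z$ lies in $S_{2N}$ can be checked directly, and also follows from Proposition~\ref{p:slice}. To illustrate the recipe while ignoring divisibility, $w=[21]$, $a=(2,1)$, $b=(2,2)$ and $N=4$ give $z=[15276384]$.

\begin{theorem}\label{t:main}
In the setting of Definition~\ref{d:z},
\[ \mu(z,\rho_N)=\dim\IH^{2k}(Z). \]
\end{theorem}
\begin{proof}
Put $u=\rho_Nw_0$ and $y=zw_0$. In Section~\ref{s:proof} we construct a cone $\M$ of $N\times N$ matrices, of odd dimension $d$. Proposition~\ref{p:slice} identifies $(\M,0)$ with $(X_y\cap\Omega_u,E^u)$. By Theorem~\ref{t:kl}, it follows that $\mu(u,y)=\dim H^{d-1}(\IC_\M)_0$. This equals $\dim\IH^{2k}(Z)$ by Proposition~\ref{p:stalk}, and it equals $\mu(z,\rho_N)$ by \eqref{e:dual}.
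\end{proof}

To apply the theorem, we choose weight varieties whose cohomology we can recognize. For $c\in S_K$ and $w\in S_n$, let
\[ c\ominus w=[c(1)+n,\dots,c(K)+n,w(1),\dots,w(n)]. \]
A flag in the open set $O=\{F\in\Fl_{n+K}:F_K\cap E_n=0\}$ is determined by $F_K$ and by the flags it induces in $\C^{n+K}/E_n$ and in $E_n$. Comparing orbits of the upper triangular group gives
\begin{equation}\label{e:skew}
 X_{c\ominus w}\cap O\cong\Hom(\C^K,\C^n)\times X_c\times X_w.
\end{equation}

\begin{theorem}\label{t:universal}
Let $x\le w$ in $S_n$, let $k\ge0$, and let $N\ge3(n+2k+2)^5$. There is a permutation $z\in S_{2N}$, computable from these data in time polynomial in $N$, such that
\[ \mu(z,\rho_N)=[q^k]\,\frac{P_{x,w}(q)}{(1-q)^n}. \]
\end{theorem}
\begin{proof}
Put $K=2k+2$ and $m=n+K$. Let $c=[K,1,2,\dots,K-1]$, $x'=c\ominus x$ and $w'=c\ominus w$. We take a weight variety of $X_{w'}$ with $\theta$ close to the weight of the fixed point $E^{x'}$.

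Let $a_i=m$ for all $i\in[m]$. Define $\nu\in\Z^m$ by $\nu_{x'(i)}=m(m+1-i)$, so that $\nu(A)=m\sum_i|A\cap x'[i]|$. Put
\[ \theta=\nu+(1,\dots,1)-m\,e_{x'(1)}. \]
Modulo $m$ we have $\theta(A)\equiv|A|$ and $\lambda_F(A)\equiv\nu(A)\equiv0$. So $(a,\theta)$ is generic. Moreover, $F$ is semistable exactly when $\lambda_F(A)\le\nu(A)$ for all $A$, with strict inequality for the proper subsets containing $x'(1)$.

The weak inequalities say that $F\in U_{x'}$. Indeed, if $F\in U_{x'}$, then projection embeds $F_i\cap\C^A$ in $\C^{A\cap x'[i]}$. Conversely, let $A=[m]\setminus x'[i]$. Every flag satisfies $\dim(F_p\cap\C^A)\ge\max(p-i,0)=|A\cap x'[p]|$ for all $p$, so $\lambda_F(A)\le\nu(A)$ forces $F_i\cap\C^A=0$.

A flag $F\in U_{x'}$ has $F_i=\langle v_1,\dots,v_i\rangle$ for unique vectors
\[ v_i=e_{x'(i)}+\sum_{p>i}u_{ip}\,e_{x'(p)}. \]
Here $v_i$ is the vector of $F_i$ that projects to $e_{x'(i)}\in\C^{x'[i]}$. Hence $\lambda_F(A)=\nu(A)$ if and only if $v_i\in\C^A$ whenever $x'(i)\in A$. Draw an arrow $i\to p$ when $u_{ip}\ne0$. We conclude that $F$ is semistable exactly when $F\in U_{x'}$ and every vertex of this directed graph can be reached from the vertex $1$.

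By \eqref{e:skew}, the subvariety $X_{w'}\cap U_{x'}$ is given by two conditions. First, $u_{ip}=0$ for $1<i<p\le K$. Second, the $u_{ip}$ with $i>K$ are the coordinates of a point of $X_w\cap U_x$. The $n$ vectors $\xi_p=(u_{1p},\dots,u_{Kp})$ with $p>K$ are unconstrained. Semistability forces $u_{1p}\ne0$ for $2\le p\le K$, and we use the torus to make these entries $1$. What remains of the torus, modulo scalars, is $(\C^*)^n$. It scales the $n$ vectors $\xi_p$ independently and acts in the usual way on $X_w\cap U_x$.

A normalized point with all $\xi_p\neq0$ is semistable. Such points give an open subset $Z^\circ\subset Z$ whose complement has codimension at least $K$. It is a locally trivial bundle over $(\PP^{K-1})^n$ with fiber $X_w\cap U_x$. A one-parameter subgroup contracts this fiber to $E^x$. By (I3) and Theorem~\ref{t:kl}, its intersection cohomology is even, with Poincar\'e polynomial $P_{x,w}$. The base is simply connected and has only even cohomology, so the Leray spectral sequence degenerates:
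\[ \sum_i\dim\IH^{2i}(Z^\circ)\,q^i=P_{x,w}(q)\,(1+q+\dots+q^{K-1})^n. \]
Since $2k<K-1$, property (I2) gives $\dim\IH^{2k}(Z)=[q^k]P_{x,w}(q)/(1-q)^n$.

Finally, multiply $(a,\theta)$ by $3m^2$ and apply Theorem~\ref{t:main} to $w'$. We have $k\le n(K-1)\le\dim Z$, and $|b|\le\frac32m^4(m+1)+\binom m2\le3m^5\le N$.
\end{proof}

If $n\ge3$ and $k\le n(n-1)/4$, then $n+2k+2\le n^2$. This proves \eqref{e:headline}. Global intersection cohomology occurs with no correction factor.

\begin{corollary}\label{c:betti}
For every $w\in S_n$ and $0\le k\le l(w)$ there is an explicit $z\in S_{2N}$, with $N=O(n^5)$, such that $\mu(z,\rho_N)=\dim\IH^{2k}(X_w)$. In particular, every positive integer has the form $\mu(z,\rho_N)$.
\end{corollary}
\begin{proof}
Let $w'=[1]\ominus w\in S_{n+1}$ and $\sigma=2+3+\dots+(n+1)$. Take $\theta_j=\sigma+1$ for all $j$, $a_i=1$ for $i\ge2$, and $a_1=|\theta|-\sigma$. Let $A$ be nonempty and proper. If $F_1\not\subset\C^A$, then $\lambda_F(A)\le\sigma<\theta(A)$. Otherwise $\lambda_F(A)\ge a_1>\theta(A)$. So the weight is generic, and $F$ is semistable exactly when $F_1$ lies in no coordinate hyperplane. By \eqref{e:skew}, $X_{w'}^\sst\cong(\C^*)^n\times X_w$ and $Z\cong X_w$. Now apply Theorem~\ref{t:main}. The last statement holds because $\dim H^2(\Fl_n)=n-1$.
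\end{proof}

\begin{remark}
The numbers in Theorem~\ref{t:universal} are the Betti numbers of the $T$-equivariant stalk of $\IC_{X_w}$ at $E^x$. An explicit bounded admissible set of masks for $\rho_N$, in the sense of \cite{D,J1}, would therefore give a counting rule for all equivariant local Betti numbers and all global intersection Betti numbers of Schubert varieties in type $A$. The passage to $P_{x,w}$ itself in \eqref{e:headline} involves signs. We do not claim that a positive rule for $\rho_N$ yields a positive rule for every $P_{x,w}$.
\end{remark}

\begin{remark}
The bound $\mu(x,w)\le1$ of \cite{LS} is sometimes quoted as holding for Grassmannian $w$. It concerns the longest coset representatives, which have at most one ascent, so it does not apply to $\rho_N$. In fact \eqref{e:dual} turns the example in $S_{10}$ from \cite{MW} into a coefficient $\mu(z,\rho_5)=4$.
\end{remark}

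\section{Proof of the main theorem}\label{s:proof}

We keep the notation of Definition~\ref{d:z} and put $\delta=\binom n2=\dim\Fl_n$. We construct a projective birational map $\pi:Y\to\M$ onto a cone of matrices, and show that it changes intersection cohomology only at the vertex. The largest component of the fiber over the vertex is a projective bundle over $Z$. The idea of making a map small by choosing the stability condition appears in \cite{LT,R}. Here the large multiplicities give enough room to absorb the singularities of an arbitrary $X_w$.

Let $V$ be the variety of triples $(F,\alpha,\beta)$ in which
\begin{itemize}
\item $F\in X_w$;
\item $\alpha:\C^N\to\C^n$ is a linear map with $\alpha(e_s)\in F_i$ for all $s\in\col_i$ and $0\le i\le n$;
\item $\beta:\C^n\to\C^N$ is a linear map with $\beta_j:=\beta(e_j)\in\C^{\row_j}$ for all $j$.
\end{itemize}
It is a vector bundle of rank $|\theta|+|b|$ over $X_w$. Write $\alpha^j$ for the $j$th row of $\alpha$. The torus acts by $t(F,\alpha,\beta)=(tF,t\alpha,\beta t^{-1})$, so $\alpha^j$ has weight $e_j$ and $\beta_j$ has weight $-e_j$. We use the stability parameter $\vartheta=\theta-\frac1{2n}(1,\dots,1)$.

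\begin{lemma}\label{l:stable}
A point $(F,\alpha,\beta)$ is semistable if and only if $\beta\ne0$ and the following hold for all nonempty proper subsets $A,B\subset[n]$.
\begin{enumerate}
\item[(S1)] If $\beta_j=0$ for all $j\in A$, then $\lambda_F(A)\le\theta(A)-L$.
\item[(S2)] If $\alpha^j=0$ for all $j\in B$, then $\lambda_F([n]\setminus B)\le\theta([n]\setminus B)-L$.
\end{enumerate}
The torus $T$ acts on $V^\sst$ with trivial stabilizers.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:greedy} with $P=\{j:\alpha^j\ne0\}$ and $Q=\{j:\beta_j\ne0\}$. The inequality for $A=[n]$ is false, which gives the condition $\beta\ne0$. The inequality for $B=[n]$ is true. On nonempty proper subsets, $\lambda_F-\theta$ is a nonzero multiple of $L$, so the remaining inequalities are equivalent to (S1) and (S2).

Suppose that $t\ne1$ fixes a semistable point. Let $\C^A$ be an eigenspace of $t$ with eigenvalue different from $1$. Then $\alpha^j=0$ and $\beta_j=0$ for $j\in A$, and $A$ is proper because $\beta\ne0$. The sum of (S1) and (S2), with $B=A$, contradicts \eqref{e:split}.
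\end{proof}

Thus $Y=V^\sst/T$ is irreducible, of dimension
\begin{equation}\label{e:d}
 d=l(w)-n+|\theta|+|b|=\dim Z-1+|\theta|+|b|=2(|b|+\dim Z-k)-1 .
\end{equation}
The maps from $V^\sst$ to $Y$ and to $X_w$ are smooth. By (I1), the stalks of $\IC_Y$ vanish in degrees greater than $\delta$. The $T$-invariant polynomials in $(\alpha,\beta)$ are generated by the entries of $\beta\alpha$. Hence
\[ \pi:Y\to\Hom(\C^N,\C^N),\qquad(F,\alpha,\beta)\mapsto\beta\alpha, \]
is projective. Let $\M$ be its image.

For any $N\times N$ matrix $M$, let $g_i(M)$ be the rank of its columns indexed by $\col_0\cup\dots\cup\col_i$. On $\M$ we have $g_i\le i$. Let $\M^\circ\subset\M$ be the open subset where $g_i=i$ for all $i$. It is nonempty, since a general point of $V$ maps to it. A matrix $M=\beta\alpha\in\M^\circ$ has rank $n$, so it determines each line $\C\beta_j$. Once $\beta$ is fixed, $M$ determines $\alpha$, and $\alpha$ determines $F$. So $\pi$ is bijective over $\M^\circ$. In particular $\pi$ is birational onto $\M$, and $\dim\M=d$.

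We first recognize $\M$ as a slice of a Schubert variety. It is an affine patch of a positroid variety, and the identification of such patches with Kazhdan--Lusztig varieties is due to Snider \cite{Sn}. We give a direct proof in our case, because we need the permutation.

\begin{proposition}\label{p:slice}
Let $u=\rho_Nw_0=[N,\dots,1,2N,\dots,N+1]$ and $y=zw_0$. There is an isomorphism $\Hom(\C^N,\C^N)\to\Omega_u$ that sends $0$ to $E^u$ and $\M$ onto $X_y\cap\Omega_u$.
\end{proposition}
\begin{proof}
Send $M$ to the flag $\F=\left(\begin{smallmatrix}1&0\\M&1\end{smallmatrix}\right)E^u$ in $\C^N\oplus\C^N$. The block diagonal lower triangular matrices fix $E^u$, so this is an isomorphism onto $\Omega_u$. For $s,t\in[N]$,
\begin{align*}
\F_{N+1-s}&=\{(v,Mv):v\in\langle e_s,\dots,e_N\rangle\},\\
\F_{2N+1-t}&=\{(v,Mv+f):v\in\C^N,\ f\in\langle e_t,\dots,e_N\rangle\}.
\end{align*}

We claim that a general $M=\beta\alpha\in\M$ gives a flag in $X_y^\circ$. We may assume that $F\in X_w^\circ$, that each $\alpha(e_s)$ with $s\in\col_i$ is a general vector of $F_i$, and that all $b_j$ coordinates of each $\beta_j$ are nonzero. The permutation indexing the cell of $\F$ sends $p$ to the least $r$ such that $\F_p\setminus\F_{p-1}$ meets $E_r$. We must show that $r=z(2N+1-p)$.

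First let $p=N+1-s$ with $s\in\col_i$. The vectors of $\F_p\setminus\F_{p-1}$ are the $(v,Mv)$ for which the first nonzero coordinate of $v$ is $v_s$.
\begin{itemize}
\item Suppose that $i=0$ or $s\ne\max\col_i$. Since $a_1,\dots,a_n\ge n$, the vectors $\alpha(e_{s+1}),\dots,\alpha(e_{s+i})$ form a basis of $F_i$, and all of them are needed to express $\alpha(e_s)$. As $\beta$ is injective, $r=s+i$.
\item Suppose that $i\ge1$ and $s=\max\col_i$. Then $\alpha(v)$ ranges over $F_i\setminus F_{i-1}$. The least $j$ for which this set meets $E_j$ is $w(i)$. So $r=N+\max\row_{w(i)}$.
\end{itemize}
Next let $p=2N+1-t$. The vectors in question are the $(v,Mv+f)$ for which the first nonzero coordinate of $f$ is $f_t$. Such a vector can lie in $E_{N+t-1}$ only if $(Mv)_t\ne0$. When $(Mv)_t\ne0$, we can choose $f$ to cancel all coordinates of $Mv$ from the $t$th on.
\begin{itemize}
\item If $t>|b|$, then $(Mv)_t=0$ for all $v$. So $r=N+t$.
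\item If $t\in\row_j$ and $t\neq\min\row_j$, then $(Mv)_t\ne0$ forces $(Mv)_{t-1}\ne0$. So $r=N+t-1$.
\item If $t=\min\row_j$, we can make the second component zero exactly when the first nonzero coordinate of $\alpha(v)$ is the $j$th. Since $\alpha(e_1),\dots,\alpha(e_n)$ are general vectors of $\C^n$, we get $r=j$.
\end{itemize}
This proves the claim, and hence $\M\subset X_y\cap\Omega_u$.

For the other inclusion, let $\mathcal D$ be the set of matrices with the following properties.
\begin{enumerate}
\item[(a)] The rows indexed by each $\row_j$ have rank at most $1$, and the rows after the $|b|$th vanish.
\item[(b)] For $0\le i,j\le n$, the submatrix in rows $t>b_1+\dots+b_j$ and columns $\col_0\cup\dots\cup\col_i$ has rank at most $i-\rk_w(i,j)$.
\end{enumerate}
The definition of $X_w$ gives $\M\subset\mathcal D$. The nullity of the submatrix in rows $t'+1,\dots,t$ is $\dim(\F_{2N-t}\cap E_{N+t'})$. The nullity of the submatrix in rows $>t$ and columns $\ge s$ is $\dim(\F_{N+1-s}\cap E_{N+t})$. So $\mathcal D$ is the intersection of $\Omega_u$ with a union of Schubert varieties. It meets $X_y^\circ$, and therefore it contains $X_y\cap\Omega_u$.

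Now let $M\in\mathcal D$ satisfy $g_i(M)=i$ for all $i$. By (a), $M=\beta\alpha$ with $\beta$ injective and of the required form. The images under $\alpha$ of the spaces $\C^{\col_0\cup\dots\cup\col_i}$ form a flag, which lies in $X_w$ by (b). No $\alpha^j$ or $\beta_j$ vanishes, so this triple is semistable and $M\in\M$. Thus the closed set $\M$ contains a nonempty open subset of the irreducible variety $X_y\cap\Omega_u$, and the two are equal.
\end{proof}

The next estimate is the heart of the proof. The \emph{type} of $M\in\M$ consists of the ranks $g_i=g_i(M)$ and the set $J$ of indices $j$ for which the rows $\row_j$ of $M$ are not all zero. There are finitely many types.

\begin{lemma}\label{l:estimate}
\leavevmode
\begin{enumerate}
\item Let $M\in\M\setminus\M^\circ$ be nonzero, and let $S\subset\M$ be the set of matrices of the same type as $M$. Then $\dim S+2\dim\pi^{-1}(M)+\delta<d$.
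\item The part of $\pi^{-1}(0)$ on which $\alpha\ne0$ has dimension at most $|b|+2\delta-L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M\in\M$ have type $(g,J)$. Divide $\pi^{-1}(M)$ into finitely many pieces according to the set $A=\{j:\beta_j=0\}$ and the number $\lambda_F(A)$. Then $A$ is disjoint from $J$, and we put $B=[n]\setminus(J\cup A)$.

For $j\in J$, the matrix $M$ determines the line $\C\beta_j$. We use $T$ to fix $\beta_j$, and then $M$ determines $\alpha^j$. For $j\in B$ we have $\alpha^j=0$. So, once $F$ is chosen, each $\alpha(e_s)$ with $s\in\col_i$ is determined up to adding a vector of $F_i\cap\C^A$. Counting parameters for $F$, for the $\beta_j$ with $j\in B$, and for $\alpha$, we see that the piece has dimension at most
\begin{equation}\label{e:piece}
 \delta+b(B)+\lambda_F(A).
\end{equation}
If $M=0$ and $\alpha\ne0$, then $A$ is nonempty and proper, and $B$ is its complement. By (S1), the bound \eqref{e:piece} is at most $\delta+b(B)+\theta(A)-L$. The vectors $b$ and $\theta$ differ in only one coordinate, and there by at most $\delta$. This proves (2).

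For (1), a matrix of $S$ is given by a line in $\C^{\row_j}$ for each $j\in J$, a chain of subspaces of dimensions $g_i$ in the sum of these lines, and $a_i$ vectors in the $i$th subspace for each $i\ge1$. Hence
\[ \dim S\le b(J)+\delta+\gamma,\qquad\text{where }\gamma=\sum_{i\geq1}a_ig_i. \]
Choose a piece of $\pi^{-1}(M)$ of maximal dimension and a point $(F,\alpha,\beta)$ in it. Then
\[ \dim S+2\dim\pi^{-1}(M)\le3\delta+\Xi,\qquad\text{where }\Xi=b(J)+2b(B)+2\lambda_F(A)+\gamma. \]
We claim that $\Xi\le|b|+|\theta|+\delta-L$.

If $A=B=\emptyset$, then $\Xi=|b|+\gamma$. Since $M\notin\M^\circ$, some $g_i$ is less than $i$. So $\gamma\le|\theta|-L$, as required.

Suppose that $A\cup B\ne\emptyset$. The projection $F_i\cap\C^{J\cup A}\to\C^J$ has kernel $F_i\cap\C^A$. Its domain contains $\alpha(\C^{\col_0\cup\dots\cup\col_i})$, so its rank is at least $g_i$. Therefore
\[ \lambda_F(A)+\gamma\le\lambda_F(J\cup A). \]
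As $M\ne0$, the set $J$ is nonempty, so $A$ and $B$ are proper. We have $\lambda_F(A)\le\theta(A)$ and $\lambda_F(J\cup A)\le\theta(J\cup A)$. The first is an equality if $A=\emptyset$, and otherwise holds with slack $L$ by (S1). The same goes for the second, with $B$ and (S2). Consequently
\begin{align*}
\Xi&\le b(J)+2b(B)+\theta(A)+\theta(J\cup A)-L\\
&=|b|+|\theta|+(\theta-b)(A)+(b-\theta)(B)-L\ \le\ |b|+|\theta|+\delta-L.
\end{align*}
This proves the claim. By \eqref{e:d}, $|b|+|\theta|\le d+1$. So the left side of (1) is at most $d+1+5\delta-L$, which is less than $d$ because $L=3n^2$.
\end{proof}

\begin{proposition}\label{p:stalk}
We have $\dim H^{d-1}(\IC_\M)_0=\dim\IH^{2k}(Z)$.
\end{proposition}
\begin{proof}
Write $R\pi_*\IC_Y=\IC_\M\oplus\mathcal K$ as in (I4). Since $\pi$ is finite and birational over $\M^\circ$, the complex $\mathcal K$ vanishes there.

Suppose that an indecomposable summand of $\mathcal K$ has support $\Sigma\ne\{0\}$, and let $M$ be a general point of $\Sigma$. Since $\mathcal K[d]$ is self-dual, some summand with this support has nonnegative perverse degree in $\mathcal K[d]$. Hence $H^i(\mathcal K)_M\ne0$ for some $i\ge d-\dim\Sigma$. This group is a summand of $H^i(\pi^{-1}(M),\IC_Y)$, so $i\le2\dim\pi^{-1}(M)+\delta$. The matrices of the same type as $M$ form a set of dimension at least $\dim\Sigma$. This contradicts Lemma~\ref{l:estimate}(1).

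So $\mathcal K$ is supported at $0$, and self-duality gives $\dim H^{d-1}(\mathcal K)_0=\dim H^{d+1}(\mathcal K)_0$. Also $H^{d+1}(\IC_\M)_0=0$ by (I1). With $\Phi=\pi^{-1}(0)$ we obtain
\begin{equation}\label{e:diff}
 \dim H^{d-1}(\IC_\M)_0=\dim H^{d-1}(\Phi,\IC_Y)-\dim H^{d+1}(\Phi,\IC_Y).
\end{equation}
Let $\Phi_0\subset\Phi$ be the closed subset where $\alpha=0$. By Lemma~\ref{l:estimate}(2), $H^i_c(\Phi\setminus\Phi_0,\IC_Y)$ vanishes for $i>2|b|+5\delta-2L$. By \eqref{e:d}, $d-1\ge2|b|-2$, so this range includes all $i\ge d-1$. We may therefore replace $\Phi$ by $\Phi_0$ in \eqref{e:diff}.

By Lemma~\ref{l:stable}, a point $(F,0,\beta)$ is semistable exactly when $F\in X_w^\sst$ and $\beta\ne0$. So
\[ \Phi_0=\bigl(X_w^\sst\times(\C^{|b|}\setminus0)\bigr)/T \]
is the projectivization of a vector bundle of rank $|b|$ over $Z$. In particular,
\[ \IH^*(\Phi_0)\cong\IH^*(Z)\otimes H^*(\PP^{|b|-1}). \]
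For such $F$ and $\beta$, the point $(F,\alpha,\beta)$ is semistable for every $\alpha$. Thus $\Phi_0$ is the zero section of a vector bundle that is open in $Y$, and $\IC_Y$ restricts to $\IC_{\Phi_0}$.

Equation \eqref{e:d} says that $d-1=2(\dim\Phi_0-k)$. By Poincar\'e duality, the right side of \eqref{e:diff} is
\[ \dim\IH^{2k}(\Phi_0)-\dim\IH^{2k-2}(\Phi_0)=\dim\IH^{2k}(Z)-\dim\IH^{2k-2|b|}(Z). \]
The last term vanishes because $k\le\delta<|b|$.
\end{proof}

Theorem~\ref{t:main} is now proved.

\section{Patterns and complexity}\label{s:patterns}

We now determine which single forbidden patterns make Kazhdan--Lusztig polynomials easy to compute. Permutations are given in 1-line notation, and hardness refers to polynomial-time Turing reductions. Theorem~\ref{t:universal} reduces the general problem to the permutations $\rho_N$, so it handles every pattern that no $\rho_N$ contains. We need one more family, which covers the remaining patterns and also shows that the general problem is hard. Its resolution is built from two of Zelevinsky's resolutions \cite{Z}.

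\begin{proposition}\label{p:123}
Computing $P_{x,w}(q)$ for $[123]$-avoiding $w$ is $\#\mathsf P$-hard.
\end{proposition}
\begin{proof}
We compute the permanent of an $n\times n$ matrix $(\epsilon_{ij})$ of zeros and ones, where $n\ge2$. This is $\#\mathsf P$-hard by \cite{V}. Put $g=2n^8$ and $m=(2n+1)g$. Let $\widetilde X$ be the variety of triples $(S,S',F)$, in which $F\in\Fl_m$, and $S_1\subset\dots\subset S_n$ and $S'_1\subset\dots\subset S'_n$ are chains of subspaces with
\[ \dim S_i=\dim S_i'=i,\qquad S_i\subset E_{ig},\qquad S_i'\subset F_{ig},\qquad S_n=S_n'. \]
It is smooth, irreducible and projective, of dimension
\[ D=\dim\Fl_m+\sum_{i=1}^n ig-\sum_{i=1}^n(m-ig)-n. \]
Its image in $\Fl_m$ is stable under the upper triangular group, so it is a Schubert variety $X_w$.

\emph{The permutation $w$ avoids $[123]$.} Divide both positions and values into $n$ blocks of size $g$, followed by one block of size $(n+1)g$. Membership in $X_w$ depends only on the relative position of the partial flags $(F_{ig})_{i\le n}$ and $(E_{ig})_{i\le n}$. So $w$ is the longest element of its double coset. This means that along an increasing subsequence of $w$, the block of the position and the block of the value both increase strictly. At a general point of $\widetilde X$ and for $i,j\le n$, the space $F_{ig}\cap E_{jg}=S_i'\cap S_j$ has dimension $\max(i+j-n,0)$. So among the blocks $(i,j)$ with $i,j\le n$, only those with $i+j=n+1$ contain entries of $w$. The first two entries of a $[123]$ pattern would lie in two such blocks, which is impossible.

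\emph{The map $\widetilde X\to X_w$ is a small resolution.} Consider pairs of points $(S,S',F)$ and $(R,R',F)$ with the same image. Put $H_i=S_i+R_i$ and $H_i'=S_i'+R_i'$. Fix the numbers $t_i=\dim H_i-i$ and $t_i'=\dim H_i'-i$, so that $t_0=t_0'=0$ and $t_n=t_n'$. The chain $H$ depends on at most $\sum_i(1+t_i-t_{i-1})\,ig$ parameters. The four chains $S,S',R,R'$ inside $H_n$ depend on at most $8n^2$ more. The conditions $H_i'\subset F_{ig}$ have codimension $\sum_i(1+t_i'-t'_{i-1})(m-ig)$ in $\Fl_m$. Summing by parts, we find that these pairs form a set of dimension at most
\[ D+n+8n^2-g\Bigl(t_n+\sum_{i<n}(t_i+t_i')\Bigr). \]
Since $g>9n^2$, the pairs of distinct points form a set of dimension less than $D$. Hence the map is birational and small.

\emph{Counting points.} These arguments hold in any characteristic, and over $\mathbb F_q$ the trace of Frobenius on the stalk of $\IC_{X_w}$ at $E^x$ is $P_{x,w}(q)$ \cite{KL80}. So for each prime power $q$, the fiber over $E^x$ has exactly $P_{x,w}(q)$ points over $\mathbb F_q$.

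For each point $(S,S')$ of the fiber, there is a unique $\tau\in S_n$ for which some basis $v_1,\dots,v_n$ satisfies $S_i'=\langle v_p:p\le i\rangle$ and $S_j=\langle v_p:\tau(p)\le j\rangle$ for all $i,j$. The number of such bases is $(q-1)^nq^{\binom n2-l(\tau)}$. Therefore
\begin{equation}\label{e:count}
 (q-1)^nq^{\binom n2}P_{x,w}(q)=\sum_{\tau}q^{l(\tau)}I_\tau(q),
\end{equation}
where $I_\tau(q)$ counts the linearly independent tuples with $v_i\in E^x_{ig}\cap E_{\tau(i)g}$. This intersection has dimension $\rk_x(ig,\tau(i)g)$.

We choose $x\in S_m$ so that, for $i,j\in[n]$,
\[ \rk_x(ig,jg)=c_{ij}:=n^8+n^4\,ij+n^2\epsilon_{ij}. \]
To do so, set $c_{i0}=c_{0j}=0$ and place $c_{ij}-c_{i-1,j}-c_{i,j-1}+c_{i-1,j-1}$ entries in block $(i,j)$. These numbers are at least $n^4-2n^2\ge0$, and their total is $c_{nn}\le g$. The last blocks of positions and values are large enough to complete the permutation.

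Since all $c_{ij}\ge n^8$, the proportion of dependent tuples is at most $nq^{n-n^8}$. Put
\[ e(\tau)=n^4\sum_i i\tau(i)+n^2\sum_i\epsilon_{i\tau(i)}+l(\tau). \]
Then $l(\tau)+\sum_ic_{i\tau(i)}=n^9+e(\tau)$, and $e(\tau)<n^7+n^4<n^8-n$. Letting $q\to\infty$ in \eqref{e:count}, we obtain the polynomial identity
\[ (q-1)^nq^{\binom n2}P_{x,w}(q)=q^{n^9}\sum_\tau q^{e(\tau)}+(\text{terms of degree less than }n^9). \]
So $P_{x,w}$ determines $\sum_\tau q^{e(\tau)}$. Since $l(\tau)<n^2$ and $n<n^2$, the second lowest digit of $e(\tau)$ in base $n^2$ is $\sum_i\epsilon_{i\tau(i)}$. The permanent is the number of $\tau$ for which this digit is $n$. Both $x$ and $w$ are computed from their block counts in polynomial time.
\end{proof}

\begin{corollary}\label{c:hard}
Computing $\mu(z,\rho_N)$, given $z\in S_{2N}$, is $\#\mathsf P$-hard.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{p:123} with \eqref{e:headline}.
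\end{proof}

\begin{theorem}\label{t:dichotomy}
Fix a pattern $p$, and consider the problem of computing $P_{x,w}(q)$ from $x$ and a $p$-avoiding permutation $w$. If $p$ is one of
\[ [1],\quad[12],\quad[21],\quad[231],\quad[312],\quad[3412], \]
then the problem can be solved in polynomial time. For every other $p$ it is $\#\mathsf P$-hard.
\end{theorem}
\begin{proof}
The listed patterns are those contained in $[3412]$. For them $w$ avoids $[3412]$, and Lascoux's rule can be evaluated in polynomial time, as explained in Appendix~\ref{s:appendix}.

Let $p$ be any other pattern. If every $\rho_N$ avoids $p$, apply Corollary~\ref{c:hard}. Otherwise $p=[j+1,\dots,r,1,\dots,j]$ for some $0\le j<r$. As $p$ is not contained in $[3412]$, one of its two increasing runs has length at least $3$. So every $[123]$-avoiding permutation avoids $p$, and Proposition~\ref{p:123} applies.
\end{proof}

\begin{remark}
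The permutations $\rho_N$ are maximally clustered, and the $[123]$-avoiding permutations avoid the four hexagon patterns. So the problem is $\#\mathsf P$-hard if we forbid only the three short patterns of \cite{J1}, and also if we forbid only the four long ones. Corollary~\ref{c:hard} applies as well to the bigrassmannian, vexillary and separable permutations, since each of these families contains all $\rho_N$. Hardness does not exclude a counting rule for these classes, as the example of the permanent shows.
\end{remark}

\appendix
\section{}\label{s:appendix}

For $x\le w$ in $S_n$ with $w$ avoiding $[3412]$, Lascoux's rule \cite{Las} has the following form; see also \cite[Section 3]{LY}. From the rank functions of $x$ and $w$ one reads off a rooted tree with $O(n)$ edges, and a capacity of size $O(n)$ at each leaf. A labeling of the edges by nonnegative integers is allowed if the labels weakly increase away from the root, and the label of each leaf edge is at most the capacity of that leaf. Then $P_{x,w}(q)$ is the generating function of the allowed labelings by the sum of their labels.

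\begin{algorithm}{\bf (Evaluate Lascoux's rule.)}
Let $c$ and $c'$ range from $0$ to the largest capacity.
\begin{enumerate}
\item For a leaf edge $e$, set $G_e(c)=q^c$ if $c$ is at most its capacity, and $G_e(c)=0$ otherwise.
\item Working toward the root, set $G_e(c)=q^c\prod_{e'}\sum_{c'\ge c}G_{e'}(c')$, where $e'$ runs over the child edges of $e$.
\item Return $\prod_e\sum_cG_e(c)$, where $e$ runs over the edges at the root.
\end{enumerate}
\end{algorithm}
\begin{proof}
By induction, $G_e(c)$ is the generating function of the allowed labelings of $e$ and its descendants in which $e$ has label $c$. So the output is $P_{x,w}$. There are $O(n^2)$ polynomials $G_e(c)$. Each has degree $O(n^2)$ and coefficients with $O(n\log n)$ digits, so the running time is polynomial.
\end{proof}

\end{document}
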